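# The corner formula for codescent objects: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber computed the codescent object of a crossed internal category by a "corner formula". We determine exactly when this formula holds for an internal double category and all discrete fibrations over it: certain categories of squares must be connected. No opfibration, splitting, or compatibility with horizontal composition is needed. We prove the same characterisation for double ∞-categories, in every range of connectivity, where it computes mapping spaces. Both results come from a zigzag formula for simplicial objects that need not be category objects. Finally, we show that it is undecidable whether the corner formula holds for a single finite double category.

## 1. Introduction

### 1.1 Setting

Let $X$ be a simplicial object in categories. For an object or arrow $x$ of $X_n$, write $x_i, x_{ij},\dots$ for its vertices, edges and higher faces. Thus $h_0=d_1h$ and $h_1=d_0h$ for $h\in X_1$.

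A *double category* is an $X$ that is a category object. Its vertical arrows are the arrows of $X_0$, and its horizontal arrows are the objects of $X_1$. An arrow $\alpha:h\to k$ of $X_1$ is a square with left side $\alpha_0$ and right side $\alpha_1$.

A *cocone* on $X$ consists of $q:X_0\to Q$ and $\xi:qd_1\Rightarrow qd_0$ such that $\xi_{s_0a}=1$ and $\xi_{y_{02}}=\xi_{y_{12}}\xi_{y_{01}}$ for $a\in X_0$ and $y\in X_2$. The *codescent object* is the universal cocone.

We use four families of categories.

* **Zigzags.** $Z(a,b)$ has objects $(u,h,v)$ with $h\in X_1$, $u:a\to h_0$ and $v:h_1\to b$. An arrow $(u,h,v)\to(u',h',v')$ is an arrow $\gamma:h\to h'$ with $u'=\gamma_0u$ and $v=v'\gamma_1$.
* **Corners.** $C(a,b)\subseteq Z(a,b)$ is the full subcategory on the objects $(u,h):=(u,h,1_b)$.
* **Fillers.** For $h\in X_1$ and $v:h_1\to b$, the category $\mathrm{Fill}(h,v)$ has as objects the arrows $\alpha:h\to k$ with $\alpha_1=v$. An arrow $\alpha\to\alpha'$ is an arrow $\theta$ of $X_1$ with $\theta\alpha=\alpha'$ and $\theta_1=1_b$.
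* **Segal fillers.** For $x\in X_n$, $k\in X_1$ and $w:x_n\to k_0$, the category $\mathrm{Seg}_n(x,w,k)$ has objects $(y,\alpha,\beta)$, where
$$y\in X_{n+1},\qquad \alpha:x\to y_{0\dots n},\qquad \beta:y_{n,n+1}\to k,\qquad \beta_0\alpha_n=w.$$
Its arrows are the $\theta:y\to y'$ with $\alpha'=\theta_{0\dots n}\alpha$ and $\beta=\beta'\theta_{n,n+1}$.

Now let $\mathcal E$ be a category with pullbacks. For an internal category $A$, write $A^o$ and $A^a$ for its objects of objects and arrows. Say that $A$ is *connected over $D$*, via $\pi:A^o\to D$, if $\pi$ is a coequaliser of $A^a\rightrightarrows A^o$ and remains one after every pullback along a map $U\to D$. We then also call $D$ a *stable $\pi_0$* of $A$. In $\mathbf{Set}$, this says that each fibre is a nonempty connected category.

For a simplicial object $X$ in $\mathrm{Cat}(\mathcal E)$, the four definitions use only pullbacks. Letting the parameters vary, they give internal categories $Z$, $C$, $\mathrm{Fill}$ and $\mathrm{Seg}_n$. The last two lie over the parameter objects $R=\{(h,v)\}$ and $R_n=\{(x,w,k)\}$.

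We say that *the corner formula holds for $X$* if $X$ has a codescent object $(Q,q,\xi)$, the functor $q$ is invertible on objects, and $C$ is connected over $Q^a$ via $(u,h)\mapsto \xi_h\,q(u)$. In $\mathbf{Set}$ this reads
$$Q(a,b)=\pi_0C(a,b).$$

### 1.2 Previous results

Weber [W, Theorem 5.4.4 and Corollary 5.4.5] proved the corner formula when $\mathcal E$ has pullback-stable reflexive coequalisers and $X$ is *crossed*. This means that $X$ is a category object, that $d_0:X_1\to X_0$ is a split opfibration, and that the chosen opcartesian squares include the horizontal identities and are closed under horizontal composition. The $C(a,b)$ are then the homs of a 2-category $\mathrm{Cnr}(X)$.

Bourke [Bo] had computed codescent objects of *cateads*, the category objects whose underlying span is a two-sided discrete fibration. Neither class contains the other [W, Remark 5.1.4].

For $\mathcal E=\mathbf{Set}$, Štěpán [St] removed the splitting from Weber's theorem. Buckley and Garner [BG] extended the corner construction to weak double categories. Both require an (op)fibration whose (op)cartesian squares are closed under horizontal identities and composition.

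In higher category theory:

* Juran [Ju] constructs an ∞-category of corners when the fillers are unique.
* Loubaton [Lo] treats a Gray-tensor version of the colimit, for double ∞-categories with companions.
* Barkan and Steinebrunner [BS] express the mapping spaces generated by any simplicial space as a colimit over all necklaces.
* Liu and Zheng [LZ, Theorem 4.15] treat double ∞-categories of commutative squares, assuming contractibility of a category of compactifications for simplices of every dimension.

### 1.3 New results

A double functor $Y\to X$ is a *discrete fibration* if $d_0:Y_1\to Y_0$ is the pullback of $d_0:X_1\to X_0$. The identity is an example. So is the décalage $\mathrm{Dec}\,X\to X$, where $(\mathrm{Dec}\,X)_n=X_{n+1}$ with operators $d_0,\dots,d_n,s_0,\dots,s_n$, and the projection is $d_{n+1}$.

**Theorem 1.** *Let $\mathcal E$ have pullbacks and let $X$ be a category object in $\mathrm{Cat}(\mathcal E)$. Consider the condition*

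> **(F)** $\mathrm{Fill}$ *is connected over $R$.*

1. *If* (F) *holds and $C$ has a stable $\pi_0$, then the corner formula holds for $X$.*
2. *If the corner formula holds for $\mathrm{Dec}\,X$, then* (F) *holds.*
3. *If $\mathcal E$ has pullback-stable reflexive coequalisers, then* (F) *holds if and only if the corner formula holds for every discrete fibration over $X$.*

This contains the codescent computations of Weber, Bourke and Štěpán, and is strictly more general (§2.4). Its first part is deduced from a result that does not assume a category object.

**Theorem 2.** *Let $\mathcal E$ have pullbacks and let $X$ be any simplicial object in $\mathrm{Cat}(\mathcal E)$. Suppose that $\mathrm{Seg}_1$ is connected over $R_1$, that $\mathrm{Seg}_2^o\to R_2$ is a pullback-stable epimorphism, and that $Z$ has a stable $\pi_0$, say $P$. Then $X$ has a codescent object with objects $X_0^o$ and arrows $P$. The class of $(u,h,v)$ is $q(v)\,\xi_h\,q(u)$.*

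For a simplicial ∞-category $X$, the codescent object is the coend
$$\mathcal Q(X)=\int^{[n]}[n]\times X_n$$
in $\mathrm{Cat}_\infty$. It comes with $q$ and $\xi$ as before. Call $X$ a *double ∞-category* if it satisfies the Segal condition. We do not assume completeness.

Fix $-1\le r\le\infty$. A space is *$r$-connected* if its $r$-truncation is contractible, so ∞-connected means contractible. A map is $r$-connected if **all its homotopy fibres** are. An ∞-category $A$ is $r$-connected if its classifying space $|A|$ is.

**Theorem 3.** *Let $X$ be a simplicial ∞-category.*

1. *If every $\mathrm{Seg}_n(x,w,k)$, $n\geq1$, is $r$-connected, then every map $|Z(a,b)|\to\mathrm{Map}_{\mathcal Q(X)}(qa,qb)$ is $r$-connected.*
2. *If $X$ is a double ∞-category, the following are equivalent.*
   * (a) *Every $\mathrm{Fill}(h,v)$ is $r$-connected.*
   * (b) *For every discrete fibration $Y\to X$, all the maps $|C^Y(a,b)|\to \mathrm{Map}_{\mathcal Q(Y)}(qa,qb)$ are $r$-connected.*
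   * (c) *The same holds for $Y=\mathrm{Dec}\,X$.*

Even for crossed double categories this says more than Weber's formula, which computes only $\pi_0$ of these mapping spaces. It also reduces the hypothesis of Liu and Zheng, in the case of two subcategories, from all simplices to single morphisms (§4).

Condition (F) is decidable for finite double categories. The next result shows that no decidable condition characterises the formula for $X$ alone.

**Theorem 4.** *No algorithm decides whether the corner formula holds for a given finite double category.*

**Sources of ideas.** Connectedness of the $\mathrm{Seg}_n$ is exactness of the Segal squares in Guitart's sense [Gu]. Producing a monad from such a Beck–Chevalley condition goes back to Bénabou and Roubaud [BR]. Zigzag formulas for localisations go back to Dwyer and Kan [DK]; see [AC] for ∞-categories. Condition (a) is a truncated form of Grothendieck's properness for $d_0$ [Ma], [Ci, §4.4]. Our use of décalage is modelled on [HA, §4.7.5], and the last-vertex localisation on [Ci, §7.3]. The group presentations in §5 are of the kind used by Gray and Ruškuc [GR].

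## 2. The internal theorems

### 2.1 Choosing representatives

We argue with generalised elements. Let $A$ be connected over $D$, and let $U\to D$ be given. The definition justifies two rules.

* To prove an equation between maps out of $U$, we may assume that the given element of $D$ is represented by an object of $A$. This uses only that $A^o\to D$ is a stable epimorphism.
* To define a map out of $U$, we may choose such a representative, provided that the result is unchanged when the representative is moved along an arrow of $A$.

Since $U$ is arbitrary, both rules can be iterated. Call a map out of $A^o$ *invariant* if it coequalises source and target.

**Lemma 2.1.** *Let $i:A\to B$ be an internal functor and let $\pi:B^o\to D$ be invariant. Suppose that $A$ is connected over $D$ via $\pi i$. Suppose also that, after restriction along a stable epimorphism onto $B^o$, every object of $B$ has an arrow to an object $i(a)$, or every object has an arrow from one. Then $B$ is connected over $D$.*

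*Proof.* The hypotheses are stable under pullback along $U\to D$, so it suffices to show that $\pi$ is a coequaliser. Let $f$ be an invariant map out of $B^o$. There is a unique $g$ with $fi=g\pi i$. If $b$ is joined to $i(a)$ by an arrow, then $f(b)=fi(a)=g\pi i(a)=g\pi(b)$. Hence $f=g\pi$. ∎

### 2.2 Proof of Theorem 2

Write $[u,h,v]\in P$ for the class of a zigzag, and put $[h]=[1,h,1]$. The endpoints of a zigzag are invariant, so they define source and target maps $P\rightrightarrows X_0^o$. The arrows of $X_0$ act on both sides of $P$ by $w[u,h,v]w'=[uw',h,wv]$. For $\gamma:h\to h'$ we have
$$\gamma_1[h]=[h']\gamma_0. \tag{1}$$

**Composition.** Let $f=[u,h,v]$ and $g=[u',k,v']$ be composable. Choose $(y,\alpha,\beta)\in\mathrm{Seg}_1(h,u'v,k)$ and put
$$g\circ f=v'\beta_1\,[y_{02}]\,\alpha_0u. \tag{2}$$
We check that this is independent of the three choices.

* An arrow $\theta:y\to y'$ of $\mathrm{Seg}_1$ does not change (2), by (1) applied to $\theta_{02}$.
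* Given $\gamma:(u,h,v)\to(\bar u,\bar h,\bar v)$, choose $(y,\alpha,\beta)\in\mathrm{Seg}_1(\bar h,u'\bar v,k)$. Then $(y,\alpha\gamma,\beta)\in\mathrm{Seg}_1(h,u'v,k)$ gives the same value.
* Given $\gamma:(u',k,v')\to(\bar u',\bar k,\bar v')$, choose $(y,\alpha,\beta)\in\mathrm{Seg}_1(h,u'v,k)$. Then $(y,\alpha,\gamma\beta)\in\mathrm{Seg}_1(h,\bar u'v,\bar k)$ gives the same value.

So (2) defines a map $P\times_{X_0^o}P\to P$. Directly from (2),
$$(wg)\circ(fw')=w(g\circ f)w',\qquad (gw)\circ f=g\circ(wf),\qquad [y_{12}]\circ[y_{01}]=[y_{02}]. \tag{3}$$

**Identities.** Put $1_a=[s_0a]$. For $w:a\to b$, equation (1) for $s_0w$ gives $w1_a=1_bw$. Call this element $q(w)$. By (3) with $y=s_0h$,
$$(v[h]u)\circ 1_a=v\,([h]\circ 1_{h_0})\,u=v[h]u.$$
The other unit law follows in the same way from $y=s_1h$. Consequently $q(w)\circ f=wf$ and $f\circ q(w)=fw$.

**Associativity.** Let $M(e,g,f)$ be either bracketing of a triple composite. By (3), arrows of $X_0$ can be moved between adjacent arguments of $M$ and taken out at either end. So it suffices to consider $M([l],w'[k],w[h])$. Choose
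$$(y,\alpha,\beta)\in\mathrm{Seg}_1(h,w,k),\qquad (z,\alpha',\beta')\in\mathrm{Seg}_2(y,w'\beta_1,l).$$
Using $w=\beta_0\alpha_1$, then $w'\beta_1=\beta'_0\alpha'_2$, together with (1) and (3), we get
$$\begin{aligned}
M([l],w'[k],w[h])&=M([l],\,w'\beta_1[y_{12}],\,[y_{01}])\,\alpha_0\\
&=\beta'_1\,M([z_{23}],[z_{12}],[z_{01}])\,\alpha'_0\alpha_0\\
&=\beta'_1\,[z_{03}]\,\alpha'_0\alpha_0 .
\end{aligned}$$
The result does not depend on the bracketing. We have therefore defined an internal category $Q$.

**Universality.** By (1) and (3), $q$ and $\xi_h=[h]$ form a cocone, and $[u,h,v]=q(v)\xi_hq(u)$. Let $(p,\zeta)$ be another cocone. A functor out of $Q$ that carries $(q,\xi)$ to $(p,\zeta)$ must agree with $p$ on objects and send $[u,h,v]$ to $p(v)\zeta_hp(u)$.

This assignment is well defined by naturality of $\zeta$, and it preserves identities. It preserves composition because, for $(y,\alpha,\beta)\in\mathrm{Seg}_1(h,w,k)$,
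$$\zeta_k\,p(w)\,\zeta_h=p(\beta_1)\,\zeta_{y_{12}}\zeta_{y_{01}}\,p(\alpha_0)=p(\beta_1)\,\zeta_{y_{02}}\,p(\alpha_0).$$
This proves the one-dimensional universal property. The two-dimensional one follows because $\mathrm{Cat}(\mathcal E)$ has cotensors with $[1]$ (see [W, §4.2]). ∎

### 2.3 Proof of Theorem 1

**Part 1.** We verify the hypotheses of Theorem 2. Objects and arrows of $X_n$ are now composable strings from $X_1$.

The pullback of $\mathrm{Fill}$ along $R_1\to R$, $(h,w,k)\mapsto(h,w)$, is connected over $R_1$. It maps to $\mathrm{Seg}_1$ by
$$i(\alpha:h\to h')=((h',k),\alpha,1_k),\qquad i(\theta)=(\theta,1_k).$$
Given $(y,\alpha,\beta)\in\mathrm{Seg}_1(h,w,k)$, choose $\theta\in\mathrm{Fill}(y_{01},\beta_0)$. Then $(\theta,\beta)$ is an arrow $(y,\alpha,\beta)\to i(\theta\alpha)$. By Lemma 2.1, $\mathrm{Seg}_1$ is connected over $R_1$.

Given $(x,w,k)\in R_2$, choose $\alpha'':x_{12}\to h''$ in $\mathrm{Fill}(x_{12},w)$. Then choose $\alpha':x_{01}\to h'$ in $\mathrm{Fill}(x_{01},\alpha''_0)$. The triple $((h',h'',k),(\alpha',\alpha''),1_k)$ lies in $\mathrm{Seg}_2(x,w,k)$. So $\mathrm{Seg}_2^o\to R_2$ is a stable epimorphism.

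Let $P$ be the stable $\pi_0$ of $C$. For a zigzag $(u,h,v)$, choose $\alpha:h\to k$ in $\mathrm{Fill}(h,v)$, and let $\pi(u,h,v)\in P$ be the class of the corner $(\alpha_0u,k)$.

* An arrow of fillers gives an arrow of corners, so $\pi$ is well defined.
* Given $\gamma:(u,h,v)\to(u',h',v')$ and a filler $\alpha$ of $(h',v')$, the filler $\alpha\gamma$ of $(h,v)$ produces the same corner. So $\pi$ is invariant.
* Identity fillers show that $\pi$ extends $C^o\to P$.

Finally, $\alpha$ is an arrow of $Z$ from $(u,h,v)$ to the corner $(\alpha_0u,k)$. By Lemma 2.1, $Z$ is connected over $P$. Theorem 2 now gives the corner formula.

**Part 2.** Put $D=\mathrm{Dec}\,X$, with codescent object $(Q,q,\xi)$, and identify $Q^o$ with $X_1^o$. The vertical category of $D$ is $X_1$. An object $y\in X_2$ is a horizontal arrow of $D$ from $y_{02}$ to $y_{12}$.

By the Segal condition, the horizontal arrows of $D$ with target $s_0c$ are exactly the $s_1k:k\to s_0c$ with $k_1=c$. The squares between them with identity right side are exactly the $s_1\theta$ with $\theta_1=1_c$. Hence
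$$(\alpha:h\to k)\longmapsto(\alpha,s_1k)$$
identifies $\mathrm{Fill}$ with the pullback of $C^D$ along $s_0:X_0^o\to X_1^o$, taken on targets.

Let $N$ be the corresponding pullback of $Q^a$, whose elements are the arrows $h\to s_0c$ of $Q$. By the corner formula for $D$, the category $\mathrm{Fill}$ is connected over $N$ via
$$\pi(\alpha)=\xi_{s_1k}\,q(\alpha)=q(s_0\alpha_1)\,\xi_{s_1h}.$$
The second equality is naturality of $\xi$ at $s_1\alpha$. Thus $\pi=\psi\rho$, where $\rho:\mathrm{Fill}^o\to R$ is the projection and
$$\psi:R\to N,\qquad \psi(h,v)=q(s_0v)\,\xi_{s_1h}.$$
In particular $\psi$ is an epimorphism.

The functor $d_0:X_1\to X_0$, with the identity transformation, is a cocone on $D$. It induces $e:Q\to X_0$, and $(f:h\to s_0c)\mapsto(h,ef)$ is a retraction of $\psi$. So $\psi$ is invertible, and (F) holds.

**Part 3.** For a discrete fibration $Y\to X$, the category $\mathrm{Fill}^Y$ is the pullback of $\mathrm{Fill}^X$ along $R^Y\to R^X$. So (F) passes from $X$ to $Y$, and Part 1 applies to $Y$. The converse is Part 2. ∎

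### 2.4 Comparison with the earlier theorems

**Any opfibration suffices.** Suppose that $d_0$ is an opfibration. Opcartesian lifting gives a section $\sigma:R\to\mathrm{Fill}^o$, and an arrow $\sigma(h,v)\to\alpha$ for each filler $\alpha$ of $(h,v)$. Lemma 2.1, with $A=R$ discrete, gives (F). This recovers the formulas of Weber and Štěpán without using their compatibility conditions. If $d_0$ is a discrete opfibration, then $C$ is discrete and no colimits are needed in $\mathcal E$. This recovers [W, Corollary 5.4.7].

**Cateads.** Here too $d_0$ is an opfibration [W, Remark 5.1.4]. For each corner $(u,h)$ there is a unique square $u^*h\to h$ with left side $u$ and identity right side. By uniqueness, $(u,h)\mapsto u^*h$ is invariant. The square itself is an arrow of corners $(1,u^*h)\to(u,h)$. By Lemma 2.1, $C$ is connected over $X_1^o$. So, for any $\mathcal E$ with pullbacks, the codescent object is the category of objects and horizontal arrows. This is Bourke's computation.

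**The generalisation is strict.** Take finite sets, with injections as vertical arrows, surjections as horizontal arrows, and commutative squares. Then $\mathrm{Fill}(h,v)$ consists of the factorisations $a\hookrightarrow x\twoheadrightarrow b$ of $vh$, with injections between them. It contains $x=a\sqcup b$, and any two objects $x,x'$ map to $x\sqcup_ax'$. So (F) holds.

For $h=1_\emptyset$ and $v:\emptyset\to1$, however, it is the category of nonempty finite sets and injections. This has no initial object, so $d_0$ is not an opfibration.

## 3. The homotopical theorem

In this section all limits and fibres are taken in $\mathrm{Cat}_\infty$. The definitions of §1.1 become the following.

* $Z(a,b)=(X_0)_{a/}\times_{X_0}X_1\times_{X_0}(X_0)_{/b}$. For $C(a,b)$, replace $(X_0)_{/b}$ by $\{b\}$.
* $\mathrm{Fill}(h,v)$ is the fibre of $(X_1)_{h/}\to(X_0)_{h_1/}$ over $v$.
* $\mathrm{Seg}_n(x,w,k)=\Psi_x\downarrow(w,k)$, where
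$$\Psi_x:(x\downarrow d_{n+1})\to(x_n\downarrow d_1),\qquad(\alpha,y)\mapsto(\alpha_n,y_{n,n+1}).$$

The $r$-connected and $r$-truncated maps form a factorisation system on spaces [HTT, §5.2.8]. For $r=\infty$ these are the equivalences and all maps. In particular, $r$-connected maps are closed under composition, retracts and colimits. They also satisfy *cancellation*: if $f$ and $gf$ are $r$-connected, so is $g$.

For a functor $f:A\to B$ we have $|A|\simeq\operatorname{colim}_{b\in B}|f\downarrow b|$. This and its dual give a form of Quillen's Theorem A:

> **(A)** If all $f\downarrow b$ are $r$-connected, or all $b\downarrow f$ are, then $|f|$ is $r$-connected.

### 3.1 Proof of Theorem 3(1)

We present $\mathcal Q=\mathcal Q(X)$ as a localisation. We then construct a presheaf with values $|Z(a,b)|$ that becomes representable after localising.

**Step 1: $\mathcal Q$ is a localisation.** Let $\mathcal G\to\Delta$ be the cartesian fibration classified by $X$. Its objects are pairs $([n],x)$ with $x\in X_n$. Let $W$ consist of the cartesian arrows lying over maps that preserve the top element. By [GHN, §7],
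$$\mathcal G\simeq\int^{[n]}\Delta_{/[n]}\times X_n,$$
with structure maps $(\phi:[m]\to[n],\,x)\mapsto([m],\phi^*x)$.

The functor $\ell_n:\Delta_{/[n]}\to[n]$, $\phi\mapsto\phi(m)$, is natural in $[n]$ and inverts the top-preserving maps. It has the fully faithful right adjoint $i\mapsto([i]\subseteq[n])$, and the unit is top-preserving. So for any ∞-category $K$, the functor $\ell_n\times K$ is the localisation at the pairs (top-preserving map, identity).

Map into an arbitrary ∞-category and pass to the end. This shows that the induced functor
$$\lambda:\mathcal G\to\mathcal Q$$
is the localisation at the images of these pairs, that is, at $W$.

By construction $\lambda([0],a)=qa$. Naturally in $h$, the arrow $\xi_h$ is the image of
$$([0],h_0)\to([1],h)\leftarrow([0],h_1).$$
Let $W_0\subseteq W$ consist of the arrows $([0],x_n)\to([n],x)$. These show that $q$ is essentially surjective. By two-out-of-three, a functor that inverts $W_0$ inverts $W$.

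**Step 2: a presheaf that becomes representable.** Fix $b\in X_0$. Let $\Delta^\top\subset\Delta$ be the subcategory of top-preserving maps. Its inclusion $U$ has a left adjoint $(-)^+$, which adds a new top element. Write $\varepsilon$ for the counit.

Using the top vertex, define
$$\bar Y(S)=X(S)\times_{X_0}(X_0)_{/b}\quad(S\in\Delta^\top),\qquad Y_n=\bar Y([n]^+).$$
Let $\bar{\mathcal H}\to\Delta^\top$ and $\mathcal H\to\Delta$ be the associated cartesian fibrations, and define $W_{\mathcal H}$ in the same way as $W$. The faces $d_{n+1}$ give a simplicial map $Y\to X$ with components $p_n$. This induces $p:\mathcal H\to\mathcal G$, which preserves cartesian arrows. Put
$$F=p_!(*),\qquad\text{so that}\qquad F(g)=|g\downarrow p|.$$

We claim that $t=([0],s_0b,1_b)$ is terminal in $\mathcal H[W_{\mathcal H}^{-1}]$.

The projection $L:\mathcal H=\Delta\times_{\Delta^\top}\bar{\mathcal H}\to\bar{\mathcal H}$ has the right adjoint $G(S,z)=(US,\varepsilon_S^*z)$, with cartesian counit. Indeed, both $\mathrm{Map}(L([n],y),(S,z))$ and $\mathrm{Map}(([n],y),G(S,z))$ are
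$$\coprod_{\phi:[n]^+\to S}\mathrm{Map}(y,\phi^*z).$$
By naturality of $\varepsilon$, the functor $G$ sends cartesian arrows into $W_{\mathcal H}$.

Since $[0]$ is initial in $\Delta^\top$, the fibre $\bar Y([0])=(X_0)_{/b}$ is coreflective in $\bar{\mathcal H}$. The coreflection $c$ has cartesian counit $c\to\mathrm{id}$. This fibre has the terminal object $t_0=1_b$, and $Gt_0=t$. We obtain natural transformations
$$\mathrm{id}_{\mathcal H}\longrightarrow GL\longleftarrow GcL\longrightarrow\mathrm{const}_t. \tag{4}$$
The middle one lies in $W_{\mathcal H}$.

Now evaluate (4) at $t$, and recall that the counit $Lt\to t_0$ is cartesian. The last arrow is then an equivalence. By the triangle identity, the first arrow is a section of $G(Lt\to t_0)$, which lies in $W_{\mathcal H}$.

After localising, (4) therefore gives $\omega:\mathrm{id}\to\mathrm{const}_t$ with $\omega_t$ invertible. By naturality, the self-equivalence $\omega_t\circ-$ of $\mathrm{Map}(z,t)$ is homotopic to the constant map at $\omega_z$. So $\mathrm{Map}(z,t)$ is contractible, which proves the claim.

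Restriction of presheaves along a localisation is fully faithful, so left Kan extension along it preserves the terminal presheaf. On $\mathcal H[W_{\mathcal H}^{-1}]$ that presheaf is represented by $t$. Since $\lambda p$ factors through this localisation and $\lambda pt=qb$, we conclude that
$$\lambda_!F\simeq M:=\mathrm{Map}_{\mathcal Q}(-,qb). \tag{5}$$
Let $\eta:F\to\lambda^*M$ be the adjoint map.

**Step 3: the values of $F$.** Let $g=([n],x)$. The inclusion $(x\downarrow p_n)\to(g\downarrow p)$ has a right adjoint. It sends an arrow $g\to p([m],y)$ over $\phi:[n]\to[m]$ to the corresponding arrow $x\to\phi^*p_my\simeq p_n\phi^*y$. Hence
$$F([n],x)\simeq|x\downarrow p_n|,$$
and a cartesian arrow over $\phi$ acts by $\phi^*$. In particular $F([0],a)\simeq|Z(a,b)|$.

At an object $([0],h,v)$ of $\mathcal H$, the image of (4) under $p$ is
$$([0],h_0)\to([1],h)\leftarrow([0],h_1)\xrightarrow{\,v\,}([0],b).$$
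So $\eta$ at $([0],a)$ is the comparison map $(u,h,v)\mapsto q(v)\xi_hq(u)$ of the theorem.

The presheaf $F$ sends an arrow of $W_0$ to the realisation of
$$\Phi:(x\downarrow p_n)\to(x_n\downarrow p_0)=Z(x_n,b).$$
This functor is the pullback of $\Psi_x$ along the right fibration $Z(x_n,b)\to(x_n\downarrow d_1)$. Right fibrations induce equivalences on slices, so
$$\Phi\downarrow(w,k,v)\simeq\Psi_x\downarrow(w,k)=\mathrm{Seg}_n(x,w,k).$$
By the hypothesis and (A), $F$ sends $W_0$ to $r$-connected maps. (For $n=0$, $\Phi$ is the identity.)

**Step 4: conclusion.** Factor $\eta$ as $F\to F'\to\lambda^*M$, where the first map is pointwise $r$-connected and the second is pointwise $r$-truncated.

Let $w\in W_0$. By Step 3 and cancellation, $F'(w)$ is $r$-connected. It is also $r$-truncated, because $\lambda^*M$ inverts $w$. So $F'(w)$ is an equivalence. By Step 1, $F'\simeq\lambda^*F''$ for a presheaf $F''$ on $\mathcal Q$.

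Applying $\lambda_!$ now factors the equivalence (5) as $\lambda_!F\to F''\to M$. The first map is pointwise $r$-connected, since $\lambda_!$ is computed by colimits. By cancellation, so is the second. Thus both factors of $\eta$ are pointwise $r$-connected, and so is $\eta$. Evaluating at $([0],a)$ finishes the proof. ∎

### 3.2 Proof of Theorem 3(2)

For a functor $f:A\to B$, let $\mathrm{Lift}_f(a,v)$ be the fibre of $f_{a/}:A_{a/}\to B_{fa/}$ over $v$. Call $f$ *$r$-proper* if all these fibres are $r$-connected. Condition (a) says that $d_0:X_1\to X_0$ is $r$-proper. Left fibrations are $r$-proper.

**Lemma 3.1.** *Let $f:A\to B$ be $r$-proper.*

1. *For each $b$, the inclusion of the fibre induces an $r$-connected map $|A_b|\to|f\downarrow b|$.*
2. *If the fibres of $f$ are $r$-connected, then so are all $f\downarrow b$, and so is $|f|$.*
3. *Pullbacks of $f$ are $r$-proper. Pullbacks of $f_{a/}$ are $r$-proper with $r$-connected fibres.*
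4. *If $g:B\to B'$ is $r$-proper, so is $gf$.*

*Proof.* (1) The comma category of $A_b\to f\downarrow b$ under $(a,v)$ is $\mathrm{Lift}_f(a,v)$. Apply (A).

(2) This follows from (1) and (A).

(3) Each category of lifts for a pullback of $f$ is a category of lifts for $f$. The same holds for $f_{a/}$, since a coslice of $A_{a/}$ is a coslice of $A$. The fibres of $f_{a/}$ are $r$-connected by definition.

(4) The functor $\mathrm{Lift}_{gf}(a,v)\to\mathrm{Lift}_g(fa,v)$ is a pullback of $f_{a/}$. By (3) and (2), its realisation is $r$-connected. Its target is $r$-connected, and hence so is its source. ∎

**(a)⇒(b).** By Lemma 3.1(3), condition (a) passes to discrete fibrations. So we may take $Y=X$.

By the Segal condition, the last-vertex functor $e_n:X_n\to X_0$ is a composite of pullbacks of $d_0:X_1\to X_0$. It is therefore $r$-proper. The Segal condition also gives
$$x\downarrow d_{n+1}\simeq(X_n)_{x/}\times_{X_0}X_1,$$
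so $\Psi_x$ is a pullback of $(e_n)_{x/}$. By Lemma 3.1(3) and (2), every $\mathrm{Seg}_n(x,w,k)$ is $r$-connected. Thus Theorem 3(1) applies.

The composite $f:(a\downarrow d_1)\to X_1\xrightarrow{d_0}X_0$ is $r$-proper, since its first factor is a left fibration. Its fibre over $b$ is $C(a,b)$, and $f\downarrow b=Z(a,b)$. By Lemma 3.1(1), $|C(a,b)|\to|Z(a,b)|$ is $r$-connected. Composing the two maps gives (b).

**(b)⇒(c)** is immediate.

**(c)⇒(a).** Put $D=\mathrm{Dec}\,X$, and fix $h\in X_1$ and $c\in X_0$. By the Segal condition, $s_1$ identifies the fibre of $d_0:X_1\to X_0$ over $c$ with the fibre of $d_0:X_2\to X_1$ over $s_0c$. Hence
$$K:=C^D(h,s_0c)\simeq(X_1)_{h/}\times_{X_0}\{c\}.$$
This ∞-category maps to the space $B=\mathrm{Map}_{X_0}(h_1,c)$, with fibres $\mathrm{Fill}(h,v)$. Realisation commutes with taking fibres over a space. So the induced map $\rho:|K|\to B$ has fibres $|\mathrm{Fill}(h,v)|$.

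Put $N=\mathrm{Map}_{\mathcal Q(D)}(qh,qs_0c)$. The comparison map $\pi:|K|\to N$ is $r$-connected by (c). Naturality of $\xi s_1$ gives $\pi\simeq\psi\rho$, where $\psi(v)=q(s_0v)\xi_{s_1h}$.

The last-vertex functors $D_n\to X_0$ induce a functor $\mathcal Q(D)\to X_0$ that sends $\xi$ to the identity. On mapping spaces it gives a retraction of $\psi$. So $\rho$ is a retract of $\pi$, and is therefore $r$-connected. ∎

## 4. Applications

### 4.1 The homotopy type of the 2-category of corners

**Corollary 4.1.** *Let $X$ be a strict double category in which $d_0$ is an opfibration. Then*
$$\mathrm{Map}_{\mathcal Q(X)}(qa,qb)\simeq|C(a,b)|.$$
*If $X$ is crossed, then moreover $\mathcal Q(X)\simeq\mathcal Q(\mathrm{Cnr}\,X)$.*

The second assertion is the ∞-categorical form of [W, Theorem 5.4.4].

*Proof.* Opfibrations are isofibrations. So the strict pullbacks defining $X_n$, $C$ and $\mathrm{Fill}$ are pullbacks in $\mathrm{Cat}_\infty$. Each $\mathrm{Fill}(h,v)$ has an initial object, and Theorem 3(2) applies with $r=\infty$.

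Now let $X$ be crossed. Weber's distributive law [W, Proposition 5.3.4] gives a composite double category $X'$ with $X'_0=X_0$ and $X'_1=X_0\downarrow d_1$. There are identity-on-objects double functors $X\to X'\leftarrow\mathrm{Cnr}\,X$. In all three double categories $d_0$ is an opfibration.

The objects of $C^{X'}(a,b)$ are triples $(u:a\to a',\,u':a'\to h_0,\,h)$ with $h_1=b$. The two double functors induce the functors $C(a,b)\to C^{X'}(a,b)$ sending $(u,h)$ to $(u,1,h)$ and to $(1,u,h)$. Both are sections of $m(u,u',h)=(u'u,h)$.

The natural arrow $(1,u'u,h)\to(u,u',h)$ shows that $|m|$ is an equivalence. By the first assertion, both double functors become fully faithful on applying $\mathcal Q$. They also become essentially surjective. ∎

For example, [W, §6.1] considers the crossed double category associated to the map $\mathbf B\to\mathbf S$ from the braided to the symmetric monoidal 2-monad. Its strict codescent object is the category of finite sets.

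Here $C(m,n)$ is the disjoint union, over $m_1+\dots+m_n=m$, of the action groupoids of $\prod_j\mathrm{Br}_{m_j}$ on $\Sigma_m$. The orbits correspond to functions $m\to n$, and the stabilisers are products of pure braid groups. Hence
$$\mathrm{Map}_{\mathcal Q(X)}(m,n)\simeq\coprod_{f:m\to n}\ \prod_{j=1}^n\mathrm{Conf}_{f^{-1}(j)}(\mathbb R^2).$$
These are the mapping spaces of the PROP of little 2-discs.

### 4.2 Gluing two subcategories

Let $V$ and $H$ be subcategories of an ∞-category $\mathcal C$, each containing all equivalences. Let $X_n\subseteq\mathrm{Fun}([n],\mathcal C)$ consist of the functors landing in $H$ and the transformations with components in $V$. This is a double ∞-category, and evaluation gives a functor $\mathcal Q(X)\to\mathcal C$.

For $f:a\to c$, let $\mathrm{Fact}(f)\subseteq(\mathcal C_{/c})_{f/}$ be the subcategory of factorisations $f\simeq ku$ with $u\in V$ and $k\in H$, and with comparison maps in $V$.

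**Corollary 4.2.** *If every $\mathrm{Fact}(f)$ is $r$-connected, then $\mathcal Q(X)\to\mathcal C$ is essentially surjective and $r$-connected on mapping spaces. For $r=\infty$ it is an equivalence.*

*Proof.* The target functor $\mathrm{Fun}([1],\mathcal C)\to\mathcal C$ is a cocartesian fibration, with transport given by postcomposition. So its category of lifts of $v:h_1\to c$ starting at $h$ is $(\mathcal C_{/c})_{vh/}$. Passing to subcategories gives $\mathrm{Fill}(h,v)\simeq\mathrm{Fact}(vh)$. By Theorem 3(2), the first map in
$$|C(a,c)|\to\mathrm{Map}_{\mathcal Q(X)}(qa,qc)\to\mathrm{Map}_{\mathcal C}(a,c)$$
is $r$-connected. The composite has fibres $|\mathrm{Fact}(f)|$, so it is $r$-connected too. By cancellation, so is the second map. Essential surjectivity is clear. ∎

In quasi-categories, $\mathcal Q(X)$ is presented by the diagonal of the bisimplicial set $X$. Indeed, the diagonal is the coend $\int^n\Delta^n\times X_n$, and both factors are Reedy cofibrant for the Joyal model structure. This diagonal is the simplicial set $\delta_2^*\mathcal C_{V,H}$ of [LZ]. So, for two subcategories, contractibility of the categories of compactifications needs to be checked only for 1-simplices.

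### 4.3 Classifiers for arbitrary algebras

Let $F:S\to T$ be a morphism of coloured non-symmetric, symmetric or braided operads, viewed as an adjunction of 2-monads as in [W, §3.2]. A strict $S$-algebra $(A,a)$ has a lax morphism classifier $A_F^\dagger$. It is the codescent object, in strict $T$-algebras, of the simplicial object $X_n=TF_!S^nA$ [W, Proposition 4.3.3]. The last faces of $X$ are components of
$$\kappa=\mu^TF_!\circ TF^c:TF_!S\Rightarrow TF_!.$$
Weber computes the case $A=1$.

**Corollary 4.3.** *For every $A$, the classifier $A_F^\dagger$ has the objects of $TF_!A$, and*
$$A_F^\dagger(x,x')=\int^{y\in TF_!SA}TF_!A(x,\kappa_Ay)\times TF_!A\bigl(TF_!(a)y,\,x'\bigr).$$

*Proof.* The 2-monad $T$ preserves codescent objects [W, Examples 4.3.7], so we may compute with underlying categories. The displayed coend is $\pi_0Z(x,x')$. By Theorem 2, it suffices to show that each $\mathrm{Seg}_n(x,w,k)$ is connected.

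By [W, §4.4 and §5.2], $\kappa$ is cartesian, and each $TF_!B\to TF_!1$ is an opfibration. So $\kappa_B$ is a pullback of $\kappa_1$ in $\mathrm{Cat}_\infty$. It follows that all naturality squares of $\kappa$ are pullbacks in $\mathrm{Cat}_\infty$. These include the Segal squares, so $X_{n+1}\simeq X_n\times_{X_0}X_1$.

The categories $TF_!1$ and $TF_!S1$ are groupoids, since their arrows are built from permutations or braids. So $\kappa_1$ induces equivalences on slices, and hence so does $d_1=\kappa_A$.

Now $\mathrm{Seg}_n(x,w,k)$ is the comma category, under $(x,w)$, of the functor
$$X_{n+1}\times_{X_1}(X_1)_{/k}\longrightarrow X_n\times_{X_0}(X_0)_{/k_0}.$$
This functor is a pullback in $\mathrm{Cat}_\infty$ of the equivalence $(X_1)_{/k}\to(X_0)_{/k_0}$. So it is an equivalence, and the comma category has an initial object. ∎

Here Theorem 2 applies where Theorem 1 does not. Take $S=T=\mathbf S$, and let $A$ have an arrow $I\to c$ from its unit to a different object. The only arrow out of $h=(())\in\mathbf S^2A$ is the identity. So $\mathrm{Fill}(h,\,(I)\to(c))$ is empty, and (F) fails.

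## 5. Proof of Theorem 4

Let $I$ and $J$ be finite sets, each containing an element $0$. Consider the double category with objects $I\times J$ that has exactly one vertical arrow $(i,j)\to(i',j)$, one horizontal arrow $(i,j)\to(i,j')$, and one square for each rectangle $(i,i';j,j')$.

For a set $\Sigma$ of rectangles, let $X^\Sigma$ be the smallest double subcategory containing all arrows and $\Sigma$. It is finite and can be computed from $\Sigma$.

Every $C(a,b)$ of $X^\Sigma$ has exactly one object. The codescent object $Q$ is generated by the vertical and horizontal categories, subject to commutativity of the rectangles in $\Sigma$. It is a connected groupoid. So the corner formula holds exactly when the vertex group of $Q$ is trivial.

View $(i,j)$ as the midpoint of the edge $ij$ in the complete bipartite graph on $I\sqcup J$. By van Kampen's theorem, $Q$ is the fundamental groupoid, on these midpoints, of the complex obtained by attaching a 2-cell along each rectangle in $\Sigma$. The edges $i0$ and $0j$ form a spanning tree. So the vertex group is
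$$G_\Sigma=\bigl\langle\, g_{ij}\ \big|\ g_{i0}=g_{0j}=1,\quad g_{i'j}g_{ij}^{-1}=g_{i'j'}g_{ij'}^{-1}\ \text{ for }(i,i';j,j')\in\Sigma\,\bigr\rangle.$$

The rectangle $(0,i;j,j')$ imposes $g_{ij}=g_{ij'}$, and the rectangle $(i,i';0,j)$ imposes $g_{ij}=g_{i'j}$. We can therefore equate any two entries in a row or in a column, and set any entry equal to $1$.

Let $G$ be a finitely presented group. Add generators for the identity, for inverses, and for initial segments of relators. This effectively puts all relations in the form $ab=c$, with $a,b,c$ generators.

Let $I$ consist of $0$, the generators, and two indices $\rho',\rho''$ for each relation $\rho$. Let $J$ consist of $0$, $1$, and the same indices $\rho',\rho''$. Choose $\Sigma$ as follows.

* In the row of a generator $x$, equate all entries outside column $0$. Call their common value $x$.
* For a relation $\rho:ab=c$, use equations within columns to impose $g_{\rho''\rho'}=a$, $g_{\rho'\rho''}=b$ and $g_{\rho''\rho''}=c$. Set all other entries of the rows $\rho'$ and $\rho''$ equal to $1$.
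* Add the rectangle $(\rho',\rho'';\rho',\rho'')$, which imposes $a=cb^{-1}$.

Then $G_\Sigma\cong G$. So the corner formula holds for $X^\Sigma$ if and only if $G$ is trivial. Triviality of a finitely presented group is undecidable by the Adian–Rabin theorem [Ra]. ∎
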